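# Model-free entropy production from positions alone: An exact resolution law for inertial dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Entropy production measures how strongly an active system breaks time-reversal symmetry. For inertial systems it depends on velocities, which tracking experiments do not record, and finite differences can leave errors that survive at arbitrarily high frame rates. We determine how much irreversibility a sequence of positions retains, exactly to first order in the frame interval, for general smooth forces and unknown additive noise. Three consecutive frames turn out to give both the global and the local entropy production rate, whereas two cannot. The same model-free construction recovers the entropy produced along a single trajectory, with asymptotically the smallest possible mean-square error. The loss that accumulates over time is set by the curl of the velocity-dependent force, and it vanishes at first order for flocks with reciprocal alignment.

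## 1. Introduction

The entropy production rate (EPR) quantifies the irreversibility of a nonequilibrium steady state [1, 2]. Boffi and Vanden-Eijnden [3] showed that two local versions of the EPR of an inertial system follow from a current velocity that can be learned from trajectories. Their formula for the total EPR requires a force that is odd in the velocity, their training data include exact velocities, and they left incomplete observation as an open problem. Other estimators for inertial systems also use velocities [4, 5]. When only positions are recorded, finite differences bias the inference, and corrections are known for the force and the noise [6–8]. Lyu, Ray and Crutchfield [9] obtained position-only losses for these fields and for a local entropy production. In a framework that also covers nonstationary states, they stated that the entropy produced along a trajectory cannot be estimated from such data. Recent bounds for partially observed diffusions [10] concern overdamped dynamics.

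Here we treat steady states observed through positions alone, with no parity condition on the force and no knowledge of the noise strength. We expand the Kullback–Leibler divergence between a sequence of frames and its reversal [11] to first order in the frame interval, with explicit constants. The expansion is uniform from two frames up to recordings of fixed duration. To our knowledge, neither this law nor the three-frame formulas that follow from it were known.

The law shows that a log-likelihood ratio learned from the frames is an asymptotically optimal estimator of trajectory-level entropy production, even among estimators that know the model. It also shows that the estimator of [4], when supplied with finite-difference velocities, converges to between $2/3$ and $3/2$ times the true EPR, and it tells us how to remove this error. We verify all of our hypotheses for the flocking model of [3] with a smooth periodic kernel.

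## 2. Problem setting

**Microscopic model.** Let $z=(x,v)$ collect the positions and velocities of $N$ particles in $d$ dimensions, and let $n=Nd$. Positions lie in $\mathbb R^n$ or in a periodic box, and

$$dx_t=v_t\,dt,\qquad dv_t=b(z_t)\,dt+\sqrt{2D}\,dW_t. \tag{1}$$

The force $b$ and the constant positive-definite matrix $D$ are unknown. The process is stationary with density $\rho$, and $\langle\cdot\rangle$ denotes a stationary average. We make one regularity assumption.

**(R)** The functions $b$ and $\log\rho$ are smooth. They and each of their derivatives grow at most polynomially, and $\langle e^{c|z|}\rangle<\infty$ for some $c>0$.

**Time reversal.** Let $P$ be the path measure on $[0,T]$ and $P^R$ the law of $(x_{T-t},-v_{T-t})$. Write $\theta z=(x,-v)$, $\rho^R(z)=\rho(\theta z)$ and $b_\pm(z)=\frac12[b(z)\pm b(\theta z)]$. Define

$$u=b_--D\nabla_v\log\rho,\qquad u^R(z)=-u(\theta z),\qquad g=u+b_+,\qquad \psi=\log(\rho/\rho^R). \tag{2}$$

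These fields satisfy $u^R-u=D\nabla_v\psi$. The field $g$ is the current velocity of [3], where $b_+=0$ and hence $u=g$.

**Entropy production rates.** The irreversibility of a trajectory is $\Sigma=\log(dP/dP^R)$. The local total EPR is its expected rate of increase given the present state. As recalled in the End matter,

$$\dot s_{\rm tot}=u^R\cdot D^{-1}u^R,\qquad \langle\Sigma\rangle=\langle\psi\rangle+T\dot S,\qquad \dot S=\langle\dot s_{\rm tot}\rangle=\langle u\cdot D^{-1}u\rangle. \tag{3}$$

The local system EPR is $\dot s_{\rm sys}=\nabla_v\cdot g$. Its derivation in [3] does not use parity.

**Estimating the irreversibility of frames.** We observe only $X=(X_0,\dots,X_M)$, where $X_k=x_{kh}$ and $T=Mh$. In a periodic box, displacements are recorded unwrapped. If $p$ is the density of $X$, set

$$\ell(X)=\log\frac{p(X_0,\dots,X_M)}{p(X_M,\dots,X_0)},\qquad I=\langle\ell\rangle. \tag{4}$$

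Both quantities can be learned without a model by maximizing the objective of [12],

$$\mathcal J[\hat\ell]=\langle\hat\ell-e^{-\hat\ell}+1\rangle, \tag{5}$$

over functions that change sign when the frames are reversed. For such functions $\langle e^{-\hat\ell}\rangle=\langle e^{\hat\ell-\ell}\rangle$. Pointwise maximization then gives the unique maximizer $\ell$ and the maximum $I$. Our task is to relate them to (3).

## 3. Results

**Resolution law.** Besides $\dot S$, two properties of the dynamics enter:

$$\chi=\langle u\cdot D^{-1}u^R\rangle,\qquad \Xi=\tfrac14\langle\|G-G^{\mathsf T}\|_F^2\rangle,\qquad G=D^{-1/2}\,\frac{\partial b_-}{\partial v}\,D^{1/2}.$$

By (3) and the Cauchy–Schwarz inequality, $|\chi|\le\dot S$. Define

$$\mathcal R=\frac{\dot S\cosh M\lambda-(-1)^M\chi}{\sqrt3\,\sinh M\lambda}+\kappa\,T\,\Xi,\qquad \lambda=\log(2+\sqrt3),\qquad \kappa=\frac14+\frac1{2\sqrt3}. \tag{6}$$

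Our main result, proved in Appendices A–D, is the following. *Assume (R) and fix $T_0>0$. As $h\to0$, uniformly over $1\le M\le T_0/h$,*

$$I=\langle\psi\rangle+T\dot S-h\mathcal R+o(h), \tag{7}$$

$$\langle(\Sigma-\ell)^2\rangle=2h\mathcal R+o(h),\qquad \inf_\varphi\big\langle(\Sigma-\varphi(X))^2\big\rangle=2h\mathcal R+o(h). \tag{8}$$

The infimum runs over all measurable functions of the frames, including those built from $b$, $D$ and $\rho$. Thus the model-free maximizer of (5) attains both the optimal rate and the optimal constant.

The first term of (6) comes from the unknown velocities at the two ends of the recording. The second comes from the area swept out by the velocity between frames. The role of this area as an obstruction to pathwise approximation goes back to Clark and Cameron [13]. At fixed $T$, the end terms cancel between recordings of different durations, leaving

$$\frac{I(2T)-I(T)}{T}=\dot S-\kappa h\,\Xi+o(h). \tag{9}$$

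Seifert's stochastic entropy production [1] equals $\Sigma-\psi(z_T)$. It is recovered with mean-square error $O(h)$ by subtracting from $\ell$ the log-ratio (4) of the last two frames (End matter).

**Three frames.** Let subscripts indicate which frames enter (4). Then (7) gives, up to $o(h)$,

$$I_{01}=\langle\psi\rangle+\tfrac h3(\dot S-\chi),\quad I_{02}=\langle\psi\rangle+\tfrac{2h}3(\dot S-\chi),\quad I_{012}=\langle\psi\rangle+\tfrac h{12}(17\dot S+\chi). \tag{10}$$

Eliminating $\langle\psi\rangle$ and $\chi$ yields a formula that contains no parameter of the model:

$$\dot S=\lim_{h\to0}\frac{4I_{012}+5I_{02}-9I_{01}}{6h}. \tag{11}$$

There is also a local version. Put $V_k=(X_{k+1}-X_k)/h$, $\delta=V_1-V_0$ and

$$\Lambda=\ell_{012}-\tfrac54\ell_{01}+\tfrac14\ell_{12}.$$

We show in the End matter that, in $L^1$ as $h\to0$,

$$\frac{\langle\Lambda^2\mid X_0,X_1\rangle}{3h}\to\dot s_{\rm tot}(z_0),\qquad \frac{\langle\Lambda\,\delta\mid X_0,X_1\rangle}{2h}\to u^R(z_0),\qquad \frac{3\langle\delta\delta^{\mathsf T}\rangle}{4h}\to D. \tag{12}$$

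When different particles have independent noises, the last two limits give the particle-by-particle decomposition of $\dot s_{\rm tot}$ used in [3].

**Estimating the current velocity.** The local fields can also be learned by least squares. Let $\hat z=(X_0,V_0)$. For any smooth $\hat\mu$ with polynomially bounded derivatives,

$$\Big\langle|\hat\mu(\hat z)|^2-\frac2h\,\hat\mu(\hat z)\cdot\delta\Big\rangle=\langle|\hat\mu-\mu|^2\rangle-\langle|\mu|^2\rangle+O(h),\qquad \mu=b-\tfrac13D\nabla_v\log\rho. \tag{13}$$

The discrepancy between $\mu$ and $b$ is the known finite-difference bias [6–9]. It can be removed without estimating $D$. If $\mu^R$ is the corresponding target for the reversed recording, then

$$g(z)=\tfrac12\big[\mu(z)+\mu^R(\theta z)\big],\qquad u^R(z)=\tfrac58(\mu-\mu^R)(z)+\tfrac18(\mu-\mu^R)(\theta z). \tag{14}$$

The targets of two regressions on positions therefore determine both $\dot s_{\rm tot}$ and $\dot s_{\rm sys}$.

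**Blur and localization error.** Suppose that the camera instead records

$$Y_k=\int_0^1x_{(k+s)h}\,\nu(ds)+h^{3/2}\eta_k.$$

Here the shutter profile $\nu$ is a probability measure symmetric about $1/2$. The $\eta_k$ are i.i.d. centered Gaussian vectors, independent of the motion. With this scaling, measurement error and dynamical noise contribute comparably to $\delta$. Let $I_M^Y$ be the divergence (4) for $Y_0,\dots,Y_M$. Appendix E shows that

$$\lim_{M\to\infty}\lim_{h\to0}\frac{I^Y_{M+1}-I^Y_M}{h}=\dot S. \tag{15}$$

Neither the shutter profile nor the error covariance has to be known.

**Low-dimensional systems.** The estimator of [4], applied to midpoint positions and finite-difference velocities, equals $(I_{012}-I_{01})/h$. By (10), it converges to

$$\tfrac1{12}(13\dot S+5\chi)\in\big[\tfrac23\dot S,\ \tfrac32\dot S\big].$$

Both extremes occur. A driven particle on a ring, with $b=f_0-\gamma v$, has $u^R=-u=f_0$ and gives the factor $2/3$. This example also checks (10) directly. The variable $V_0$ is Gaussian with mean $f_0/\gamma$ and variance $(D/\gamma)(1-\gamma h/3)+O(h^2)$, so that

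$$I_{01}=\frac{2f_0^2}{\gamma D}+\frac{2h}{3}\frac{f_0^2}{D}+O(h^2).$$

A chiral particle in a periodic square, with $b=-\gamma v+\Omega v^\perp$ and scalar $D$, has $u^R=u=\Omega v^\perp$ and gives the factor $3/2$. Its EPR is $2\Omega^2/\gamma$. Yet its position is uniform and its displacement is an independent isotropic Gaussian. At any given $h$, its two-frame law therefore equals that of an equilibrium particle with a suitable $D$. Three frames are necessary.

**High-dimensional system.** Consider the flocking dynamics

$$b^i=-\gamma v^i+\sum_jK_{ij}(x)(v^j-v^i),\qquad D=\gamma v_*^2\,\mathrm{Id},$$

with smooth periodic weights $K_{ij}\ge0$. The model of [3] has $K_{ij}=K_{ji}$, so that $v\cdot b\le-\gamma|v|^2$. Appendix F then establishes (R) for every $N$. It also covers sufficiently small asymmetries in $K$. Differentiating $b$ gives

$$\Xi=\frac d2\sum_{i<j}\big\langle(K_{ij}-K_{ji})^2\big\rangle.$$

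For reciprocal alignment, (9) recovers the EPR with error $o(h)$. The mean-square error in (8) is then $2h\dot S/\sqrt3+o(h)$ for every fixed $T$. Nonreciprocal alignment adds a loss that grows linearly with $T$.

## 4. Conclusion

Positions suffice to recover the global, local and trajectory-level entropy production of an inertial steady state. Equation (6) gives the exact leading cost of sampling, and a model-free estimator attains it.

These results concern exact averages, bounded horizons and constant $D$, with all particles tracked. We have not analyzed training or finite-sample errors. Such errors may be substantial in (11) when $\langle\psi\rangle$ is large, as was observed for the estimator of [4].

## References

1. U. Seifert, Phys. Rev. Lett. 95, 040602 (2005).
2. R. E. Spinney and I. J. Ford, Phys. Rev. E 85, 051113 (2012).
3. N. M. Boffi and E. Vanden-Eijnden, arXiv:2411.14317.
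4. D.-K. Kim, S. Lee and H. Jeong, arXiv:2112.04681.
5. J. Lyu, K. J. Ray and J. P. Crutchfield, arXiv:2405.12305.
6. A. Gloter, Scand. J. Stat. 33, 83 (2006).
7. D. B. Brückner, P. Ronceray and C. P. Broedersz, Phys. Rev. Lett. 125, 058103 (2020).
8. F. Ferretti, V. Chardès, T. Mora, A. M. Walczak and I. Giardina, Phys. Rev. X 10, 031018 (2020).
9. J. Lyu, K. J. Ray and J. P. Crutchfield, arXiv:2504.19007.
10. M. Baiesi and I. Di Terlizzi, arXiv:2609.39654.
11. É. Roldán and J. M. R. Parrondo, arXiv:1201.5613.
12. D.-K. Kim, Y. Bae, S. Lee and H. Jeong, Phys. Rev. Lett. 125, 140604 (2020).
13. J. M. C. Clark and R. J. Cameron, in *Stochastic Differential Systems: Filtering and Control* (Springer, 1980).
14. G. Wahba, J. R. Stat. Soc. B 40, 364 (1978).
15. S. Janson, *Gaussian Hilbert Spaces* (Cambridge, 1997), Chapter 5.
16. F.-Y. Wang, Ann. Probab. 42, 994 (2014).

## End matter

The identities above are covariant under linear changes of coordinates. From now on we take $2D=\mathrm{Id}$ and write $\nabla$ for $\nabla_v$. Superscripts denote Cartesian components.

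**Time reversal.** Let $Q$ be the $\sigma$-finite path measure of free motion ($b=0$), with $z_0$ distributed according to Lebesgue measure. It is invariant under time reversal. Since $\int|b|^2dt$ is finite on every continuous path, Girsanov's theorem makes $P$ equivalent to $Q$, with density

$$Z_T=\rho(z_0)\exp\Big(\int_0^Tb\circ dv-\tfrac12\int_0^T(|b|^2+\nabla\cdot b)\,dt\Big).$$

Here $\circ$ is the Stratonovich product. Dividing $Z_T$ by its value on the reversed path gives

$$\begin{aligned}\Sigma&=\log\frac{\rho(z_0)}{\rho^R(z_T)}+2\int_0^Tb_-\circ dv-\int_0^T(2b_-\cdot b_++\nabla\cdot b_+)\,dt\\&=\psi(z_0)+\int_0^T(2u^R\circ dv+F\,dt),\end{aligned} \tag{16}$$

where $F=-v\cdot\nabla_x\log\rho^R-2b_-\cdot b_+-\nabla\cdot b_+$.

The stationary Fokker–Planck equation, evaluated at $\theta z$, reads

$$v\cdot\nabla_x\rho^R+\nabla\cdot[(b_+-b_-)\rho^R]+\tfrac12\nabla^2\rho^R=0.$$

After division by $\rho^R$, it becomes $2u^R\cdot b+\nabla\cdot u^R+F=2|u^R|^2$. The Itô form of (16) is therefore

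$$\Sigma=\psi(z_0)+2\int_0^Tu^R\cdot dW+2\int_0^T|u^R|^2dt. \tag{17}$$

This proves the first two identities in (3). It also shows that the reversed process has drift $b-2u^R$.

Averaging the first line of (16) gives $\dot S=\langle2|b_-|^2+\nabla\cdot b_--\nabla\cdot b_+\rangle$. Stationarity of $\langle\log\rho\rangle$ gives $\frac12\langle|\nabla\log\rho|^2\rangle=-\langle\nabla\cdot b\rangle$. Expanding $|u|^2$ and integrating by parts now yields $\dot S=2\langle|u|^2\rangle$, the formula of [2].

**Three-frame formulas.** Let $\bar\Sigma$ be (16) evaluated on the natural cubic spline through the frames. Appendix D proves that $\ell=\bar\Sigma+o(\sqrt h)$ in $L^2$.

With two frames the spline is a straight line. With three, its initial and final velocities are $V_0-\delta/4$ and $V_1+\delta/4$, by (A1) below. Hence, up to $o(\sqrt h)$ in $L^2$,

$$\ell_{01}=\psi,\qquad \ell_{12}=\psi+\delta\cdot\nabla\psi,\qquad \ell_{012}=\psi-\tfrac14\delta\cdot\nabla\psi+3u^R\cdot\delta,$$

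with all fields evaluated at $\hat z$. It follows that $\Lambda=3u^R(\hat z)\cdot\delta+o(\sqrt h)$. The first relation, shifted in time, also gives $\ell_{M-1,M}=\psi(z_T)+O(\sqrt h)$ in $L^2$, as used after (9).

Under the probability measure $\rho(\hat z)Q$, the vector $\delta/\sqrt h$ is independent of $\hat z$ and has law $\mathsf N(0,\frac23\mathrm{Id})$. Both $Z_{2h}$ and $\rho(\hat z)$ converge to $\rho(z_0)$ in $L^1(Q)$, by Scheffé's lemma and continuity of translations, respectively. Thus $\rho(\hat z)Q$ and $P$ approach each other in total variation.

All moments of $\delta/\sqrt h$ are bounded under both measures. Truncation therefore gives $\langle\delta\delta^{\mathsf T}/h\mid X_0,X_1\rangle\to\frac23\mathrm{Id}$ in $L^1$, and interpolation gives convergence in $L^2$. Together with the expansion of $\Lambda$, this proves (12).

**Estimating the loss.** Let $\tau(t)=1-|t/h-1|$ and

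$$\xi_0=\int_0^h(1-t/h)\,dW,\qquad \xi_1=\int_0^{2h}\tau(t)\,dW,\qquad \langle\xi_0\xi_1^{\mathsf T}\rangle=\tfrac h6\,\mathrm{Id}.$$

In every $L^p$,

$$V_0=v_0+\xi_0+\tfrac h2b(z_0)+O(h^{3/2}),\qquad \delta=\xi_1+hb(z_0)+\int_0^{2h}\tau\,(W_t\cdot\nabla)b(z_0)\,dt+O(h^2).$$

Expand $\hat\mu(\hat z)$ about $z_0$. Terms of half-integer order are odd in $W$ and average to zero. Consequently,

$$\langle\hat\mu(\hat z)\cdot\delta\rangle=h\langle\hat\mu\cdot b+\tfrac16\nabla\cdot\hat\mu\rangle+O(h^2),\qquad \langle|\hat\mu(\hat z)|^2\rangle=\langle|\hat\mu|^2\rangle+O(h).$$

Integration by parts gives (13).

The reversed process also satisfies (R), so $\mu^R=b-2u^R-\frac16\nabla\log\rho^R$. Thus $\mu(z)+\mu^R(\theta z)=2g(z)$ and $\mu-\mu^R=\frac53u^R+\frac13u$. Evaluating the last relation at $z$ and at $\theta z$ gives (14).

## Appendix A. Free motion conditioned on the frames

We first take $h=1$. Under $Q$, the variables $(X_k,v_k)$ have density proportional to $\exp(-\frac12\int|\ddot H|^2dt)$, where $H$ is the piecewise cubic with these values and slopes. Given them, $x-H$ consists of independent centered Gaussian bridges. Interval $k$ contributes

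$$4\big(|v_k-V_k|^2+(v_k-V_k)\cdot(v_{k+1}-V_k)+|v_{k+1}-V_k|^2\big)$$

to $\int|\ddot H|^2dt$.

Let $A$ be the tridiagonal matrix with diagonal $(2,4,\dots,4,2)$ and off-diagonal entries $1$. Given $X$, each Cartesian component of $(v_0,\dots,v_M)$ is then Gaussian with covariance $\frac12A^{-1}$. Its mean solves

$$(A\bar v)_k=3(V_{k-1}+V_k),\qquad V_{-1}=V_M=0. \tag{A1}$$

The conditional mean path $\bar z=(\bar x,\bar v)$ is the natural cubic spline and its derivative, a classical fact [14]. The error $e=v-\bar v$ is a centered Gaussian process, independent of $X$, with independent components.

Direct substitution shows that the first column of $\frac12A^{-1}$ has entries $(-1)^k\cosh((M-k)\lambda)/(2\sqrt3\sinh M\lambda)$. Restoring $h$, each component satisfies

$$\operatorname{Var}e_0=\operatorname{Var}e_T=ha_M,\qquad \operatorname{Cov}(e_0,e_T)=hc_M,$$

$$a_M=\frac{\coth M\lambda}{2\sqrt3},\qquad c_M=\frac{(-1)^M}{2\sqrt3\sinh M\lambda}. \tag{A2}$$

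The map $v\mapsto\bar v$ is linear and preserves constants. A Neumann series gives $|A^{-1}_{kl}|\le2^{-|k-l|}$. For $t$ in interval $k$, it follows that

$$\bar v_t=\sum_l\pi_l(t)V_l,\qquad |\pi_l(t)|+h|\dot\pi_l(t)|\le C2^{-|k-l|}. \tag{A3}$$

**Hidden area.** For a union $J$ of consecutive intervals, let $\Gamma_J$ be the loop in $(t,x,v)$ that follows $z$ across $J$ and returns along $\bar z$. We close it at both ends by straight segments in $v$. Fix $i<j$ and write $y\wedge y'=y^jy'^i-y^iy'^j$. With $w$ the velocity coordinate on the loop, define

$$\mathcal A^{ij}_J[v]=\oint_{\Gamma_J}w\wedge dw=\int_J(2e\wedge d\bar v+e\wedge de). \tag{A4}$$

The second equality is an integration by parts.

These areas are additive in $J$ and depend only on increments of $v$. Flipping the sign of one component shows that, for Brownian $v$, they are centered and that different pairs $(i,j)$ are uncorrelated. We claim that, for Brownian $v$ and nonoverlapping $J,J'$,

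$$\operatorname{Var}\mathcal A_J^{ij}=\kappa h|J|+O(h^2),\qquad \operatorname{Cov}(\mathcal A_J^{ij},\mathcal A_{J'}^{ij})=O(h^2), \tag{A5}$$

where $|J|$ is the duration of $J$.

Set $h=1$ again. By (A3), the area $\mathcal A_k$ of one interval can be approximated in $L^2$ using only the increments within distance $m$, with error exponentially small in $m$. Covariances of the $\mathcal A_k$ therefore decay exponentially.

Moreover, $\mathcal A_k$ differs from its counterpart on the infinite grid by an error exponentially small in $\min(k,M-k)$. Indeed, the difference between the two splines solves (A1) with sources only at the ends. This proves (A5), with $\kappa$ the asymptotic variance per interval on the infinite grid.

To compute $\kappa$, use $\int_k^{k+1}\dot H\wedge d\dot H=2V_k\wedge(v_{k+1}-v_k)-v_k\wedge v_{k+1}$. It gives

$$\mathcal A_k=\mathcal A_k^\circ+(2V_k-\bar v_k-\bar v_{k+1})\wedge(e_{k+1}-e_k)-e_k\wedge e_{k+1},$$

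where $\mathcal A_k^\circ$ is the area between $v$ and $\dot H$. The three sequences are uncorrelated, because $\mathcal A_k^\circ$ is centered given all $(X_l,v_l)$ and $e$ is independent of $X$.

Let $q=2+\cos\vartheta$, and denote averages over the frequency $\vartheta$ by an overline. Then $\overline{q^{-1}}=1/\sqrt3$ and $\overline{q^{-2}}=2/(3\sqrt3)$. The sequences $e_k$ and $V_k-V_{k-1}$ have spectral densities $1/(4q)$ and $q/3$. The three contributions are as follows.

1. The $\mathcal A_k^\circ$ are independent. For $v_0=0$, the integral $\int_0^1v\wedge dv$ has variance $1$, while its conditional mean $2V_0\wedge v_1$ has variance $2/3$. The contribution is $1/3$.

2. Summation by parts turns the second sequence into $[\bar v_{k+1}-\bar v_{k-1}-2(V_k-V_{k-1})]\wedge e_k$. By (A1), the bracket is $V_k-V_{k-1}$ filtered by $1-3/q$. The contribution is $2\,\overline{(q/3)(1-3/q)^2/(4q)}=1/6$.

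3. Up to sign and end terms, the third sequence sums to $\sum_ke_k^j(e_{k+1}^i-e_{k-1}^i)$. The contribution is $\overline{4\sin^2\vartheta/(4q)^2}=1/(2\sqrt3)-1/4$.

Their sum is the constant $\kappa$ in (6).

## Appendix B. Expansion of the spline error

We return to the measure $P$. Write $R=O_*(h^a)$ if, for some $C$,

$$\|R\|_{L^p}\le h^a\big(p\log(1/h)\big)^C$$

for all $p\ge2$ and all small $h$, uniformly in $M$ and in any time index.

Hölder's inequality lets us multiply such estimates. The constants in the Burkholder–Davis–Gundy (BDG) inequalities grow polynomially in $p$, so we can also sum and integrate them as martingales. By (R), stationarity and (17), both $\sup_t|z_t|$ and $\Sigma$ are $O_*(1)$. So are all the Taylor coefficients used below.

Let $\varepsilon=\Sigma-\bar\Sigma$, with $\bar\Sigma$ given by (16) evaluated on $\bar z$.

**Blocks.** Put $L=\lceil\log^2(1/h)\rceil$. Divide $[0,T]$ into blocks $J$ containing between $L$ and $2L$ intervals, using a single block if $M<L$. Let $J^+$ be $J$ together with its neighbors, let $t_J$ be the left endpoint of $J^+$, and set $\zeta_J=z_{t_J}$.

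By (A3), freezing $v$ outside $J^+$ changes $\bar v$ on $J$ by $O_*(2^{-L})$ in supremum norm and total variation. This is smaller than any power of $h$. We may therefore treat $\bar v|_J$ as a linear function of $v|_{J^+}$.

With $s=t-t_J$ and $B_t=W_t-W_{t_J}$, we have on $J^+$

$$v_t=v_{t_J}+B_t+s\,b(\zeta_J)+r_t,$$

where $r$ has total variation $O_*(h^{3/2})$. By (A3), the splines of the last three terms have supremum norm and total variation on $J$ of orders $O_*(h^{1/2})$, $O_*(h)$ and $O_*(h^{3/2})$. On $J$, both $x_t$ and $\bar x_t$ equal $x_{t_J}+sv_{t_J}+O_*(h^{3/2})$.

The closing segments of adjacent loops cancel. Expanding the two outer segments and using $\nabla\psi=2(u^R-u)$ gives

$$\varepsilon=-2u(z_0)\cdot e_0+2u^R(z_T)\cdot e_T+\sum_J\oint_{\Gamma_J}(2u^R\circ dw+F\,dt)+O_*(h). \tag{B1}$$

**One loop.** Measure $w$ from $v_{t_J}$. Taylor expansion at $\zeta_J$ gives

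$$\begin{aligned}u^R&=u^R(\zeta_J)+(w\cdot\nabla)u^R+\big[\tfrac12(w\cdot\nabla)^2u^R+s\,(v_{t_J}\cdot\nabla_x)u^R\big]+O_*(h^{3/2}),\\F&=F(\zeta_J)+[w\cdot\nabla F]+O_*(h).\end{aligned}$$

The constants integrate to zero around the loop.

The remainders contribute $O_*(h^2)$. On the spline and the closing segments, this follows from the total variation bounds. On the stochastic arc, the remainder of $u^R$ is adapted and its $v$-gradient is $O_*(h)$. Conversion to Itô form and BDG give the same bound there.

The symmetric part of the linear term in $u^R$ is an exact differential. The rest contributes

$$\omega(\zeta_J)\cdot\mathcal A_J[v]:=\sum_{i<j}\omega_{ij}(\zeta_J)\mathcal A_J^{ij}[v],\qquad \omega_{ij}=\partial_{v^j}b_-^i-\partial_{v^i}b_-^j.$$

The score drops out because it is a gradient. Note that $\sum_{i<j}\langle\omega_{ij}^2\rangle=2\Xi$.

By bilinearity, $\mathcal A_J[v]$ is the sum of $\mathcal A_J[B]$, an $O_*(h^{3/2})$ term linear in $B$, and an $O_*(h^2)$ remainder. In the bracketed terms, replacing the increments of $v$ by $B$ costs $O_*(h^2)$. What remains of them is $O_*(h^{3/2})$ and is linear or cubic in $B$.

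Thus every term of order $h^{3/2}$ is odd in $B|_{J^+}$, with coefficients determined at time $t_J$. Along every third block these terms form martingale differences. There are $O(1/h)$ blocks, so BDG bounds their sum by $O_*(h)$. The $O_*(h^2)$ remainders also sum to $O_*(h)$.

We conclude that $\varepsilon=\varepsilon_1+O_*(h)=\varepsilon_2+O_*(h)$, where

$$\begin{aligned}\varepsilon_1&=-2u(z_0)\cdot e_0[B]+2u^R(\zeta_{\rm last})\cdot e_T[B]+\sum_J\omega(\zeta_J)\cdot\mathcal A_J[B],\\\varepsilon_2&=-2u(\bar z_0)\cdot e_0+2u^R(\bar z_T)\cdot e_T+\sum_J\omega(\bar z_{\min J})\cdot\mathcal A_J[v].\end{aligned} \tag{B2}$$

Here $\varepsilon_1$ uses the splines localized to each $J^+$, while $\varepsilon_2$ uses the exact spline. The form $\varepsilon_2$ holds because $\omega(\bar z_{\min J})-\omega(\zeta_J)$ is linear in $B$ up to $O_*(h)$. Changing this coefficient adds only another odd term and an $O_*(h^2)$ remainder per block.

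**Moments.** Each $\mathcal A_J[B]$ is centered and independent of the past at $t_J$. By (A5), the diagonal terms in the second moment of the area sum in $\varepsilon_1$ give $2\kappa hT\Xi$, with error $O(h^2)$ per block.

Blocks at distance three or more are uncorrelated. For closer pairs, replace the later coefficient by the earlier one at cost $O_*(h^{5/2})$. Equation (A5) then bounds their covariance by $O(h^2)$. Since there are at most $1+T_0/(hL)$ blocks, all these errors sum to $o(h)$.

Each end term correlates with only a bounded number of blocks, at cost $O_*(h^{3/2})$. By (A2) and (3), the two end terms have total second moment $4ha_M\dot S+o(h)$.

Their cross term is $-4hc_M\chi+o(h)$. If there are at most three blocks, this follows by replacing $\zeta_{\rm last}$ with $z_0$. Otherwise the cross term vanishes, and $c_M$ is smaller than any power of $h$. Hence

$$\langle\varepsilon^2\rangle=4h(a_M\dot S-c_M\chi)+2\kappa hT\Xi+o(h)=2h\mathcal R+o(h). \tag{B3}$$

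Finally, Gaussian polynomials of degree at most two, and their $L^2$ limits, satisfy $\|\cdot\|_4\le3\|\cdot\|_2$ [15]. Thus $\|\mathcal A_J[B]\|_4\le C\sqrt{h|J|}$. Applying BDG along every third block gives

$$\|\varepsilon\|_4+\|\varepsilon_2\|_4=O(\sqrt h). \tag{B4}$$

## Appendix C. Optimality among all functions of the frames

We show that the frames carry no further information about the leading error:

$$\|\langle\varepsilon\mid X\rangle\|_2=o(\sqrt h). \tag{C1}$$

Let $\tilde P=\mathbb E_Q[Z_T\mid X]\,Q$. Under this measure the frames have their true law, and the path between them is free. We first prove that $d_h=\|Z_T-\mathbb E_Q[Z_T\mid X]\|_{L^1(Q)}$ tends to zero uniformly in $M$.

It suffices to consider sequences with $h\to0$ and $T\to T_*\in[0,T_0]$. Scheffé's lemma gives $Z_T\to Z_{T_*}$ in $L^1(Q)$. We can approximate $Z_{T_*}$ in $L^1(Q)$ by $\Phi=\phi(z_0,v_{t_1},\dots,v_{t_m})$, where $\phi$ is continuous with compact support and $0<t_i<T_*$. If $T_*=0$, we take $m=0$.

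Let $\bar\Phi$ be the same function evaluated on the spline. For fixed increments of $v$, the integral of $|\Phi-\bar\Phi|$ over $z_0$ is bounded by a constant times the modulus of continuity of $\phi$, evaluated at $\max(|e_0|,|e_{t_1}|,\dots,|e_{t_m}|)$. These errors tend to zero in probability, so $\|\Phi-\bar\Phi\|_{L^1(Q)}\to0$. Since $\bar\Phi$ is a function of $X$, we have $d_h\le2\|Z_T-\bar\Phi\|_{L^1(Q)}$. Thus $d_h\to0$.

Now put $\xi=\varepsilon_2/\sqrt h$. By (A4) and (B2), under $\tilde P$ and given $X$, it is a centered Gaussian polynomial of degree at most two. Let $U(X)$ be its conditional variance.

The fourth-moment bound from [15] and the Paley–Zygmund inequality give $\tilde P(\xi^2\ge U/2\mid X)\ge1/324$. By (B4), it follows that $P(U>a)\le C/a+324\,d_h$ for every $a>0$.

Take any $\varphi(X)$ with $|\varphi|\le1$. On $\{U\le a\}$, truncate $\xi$ at a level $m$, change measure to $\tilde P$, and use its zero conditional mean. This gives

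$$|\langle\varphi\xi\rangle|\le\|\xi\|_2\,P(U>a)^{1/2}+\frac{\langle\xi^2\rangle}{m}+m\,d_h+\frac am.$$

Let $h\to0$, then $m\to\infty$, and then $a\to\infty$. We obtain $\langle\xi\mid X\rangle\to0$ in $L^1$. Interpolation with (B4) gives convergence in $L^2$, which proves (C1).

Since $\bar\Sigma$ is a function of $X$, (B3) and (C1) imply

$$\inf_\varphi\langle(\Sigma-\varphi(X))^2\rangle=\langle\operatorname{Var}(\Sigma\mid X)\rangle=2h\mathcal R+o(h). \tag{C2}$$

## Appendix D. Expansion of the likelihood ratio

Restricting $dP^R/dP$ to the frames gives $e^{-\ell}=\langle e^{-\Sigma}\mid X\rangle$. Equivalently,

$$\ell=\bar\Sigma-\log\langle e^{-\varepsilon}\mid X\rangle.$$

To expand the exponential, we must control rare negative values of $\varepsilon$.

We know that $\varepsilon=O_*(\sqrt h)$, by (B2) and BDG. Apply Markov's inequality with exponent $p=h^{-\beta}$, for a sufficiently small fixed $\beta>0$. This gives $P(|\varepsilon|>1)\le e^{-p}$ for small $h$.

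The spline commutes with time reversal, and the first line of (16) is antisymmetric. Hence $\varepsilon$ changes sign under reversal. The variable $\Upsilon=\langle e^{-\Sigma}\mathbf 1_{\varepsilon<-1}\mid X\rangle$ therefore satisfies

$$\langle\Upsilon\rangle=P^R(\varepsilon<-1)=P(\varepsilon>1)\le e^{-p}.$$

Let $m_1,m_2,m_3$ be the conditional means of $\varepsilon,\varepsilon^2,|\varepsilon|^3$ given $X$. For all real $t$, we have $|e^{-t}\mathbf 1_{t\ge-1}-1+t-t^2/2|\le3|t|^3$. Thus

$$\langle e^{-\varepsilon}\mid X\rangle=1-m_1+\tfrac12m_2+O(m_3)+e^{\bar\Sigma}\Upsilon.$$

Consider the event on which $m_3$ is below a small absolute constant, $\bar\Sigma\le p/4$, and $\Upsilon\le e^{-p/2}$. On this event,

$$\ell=\bar\Sigma+m_1-\tfrac12(m_2-m_1^2)+O(m_3+e^{-p/4}),\qquad m_3=O_*(h^{3/2}).$$

The complementary event has probability smaller than any power of $h$. Its contribution in $L^2$ is negligible, because $\bar\Sigma$, $m_1$, $m_2$ and $\ell$ are all $O_*(1)$. For $\ell$, the upper tail is controlled by Jensen's inequality $\ell\le\langle\Sigma\mid X\rangle$, and the lower tail by $\langle e^{-\ell}\rangle=1$. Therefore

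$$\ell=\langle\Sigma\mid X\rangle-\tfrac12\operatorname{Var}(\Sigma\mid X)+o(h)\quad\text{in }L^2. \tag{D1}$$

Averaging (D1) and using (3) and (C2) proves (7). Since $\operatorname{Var}(\Sigma\mid X)=O_*(h)$, (D1) and (C2) also prove (8). Finally, (C1) gives $\|\ell-\bar\Sigma\|_2=o(\sqrt h)$, as used in the End matter.

## Appendix E. Blur and localization error

Fix $M\ge1$ and take $T=(M+1)h$. Include the $\eta_k$ in $P$ and $Q$, and let time reversal reverse their order. This leaves $\Sigma$ unchanged. By the symmetry of $\nu$, time reversal also reverses the order of the $Y_k$.

Let $\bar z$ now be the conditional mean under $Q$ given $Y$. It commutes with reversal. The error $z-\bar z$ is linear in the increments of $v$ and in the $\eta_k$, and under $Q$ it is Gaussian and independent of $Y$. By scaling, its velocity and position components under $P$ are $O_*(h^{1/2})$ and $O_*(h^{3/2})$.

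Use the antisymmetric approximation

$$\bar\Sigma=\log\frac{\rho(\bar z_0)}{\rho^R(\bar z_T)}+[b_-(\bar z_0)+b_-(\bar z_T)]\cdot(\bar v_T-\bar v_0).$$

Taylor expansion of (16) gives $\varepsilon=-2u\cdot e_0+2u^R\cdot e_T+O_*(h)$. The coefficients can be evaluated at either $z_0$ or $\bar z_0$, which supplies the two forms in (B2). Appendices C and D now apply with $Y$ in place of $X$, and give

$$I_M^Y=\langle\psi\rangle+(M+1)h\dot S-hr_M+o(h),\qquad r_M=2\langle(u\cdot e_0-u^R\cdot e_T)^2\rangle.$$

In $r_M$, the errors are those of free motion at $h=1$, taken independently of $z\sim\rho$.

In that model, $e_0$ is the residual of $v_0-(Y_1-Y_0)$ after projection onto the second differences of $Y$. These subspaces increase with $M$, so $e_0$ converges in $L^2$. It is therefore within $o(1)$ of a centered variable that depends only on the noise in the first third of the recording.

By reversal symmetry, the covariance of $e_T$ also converges, and $e_T$ is approximated in the same way using the last third. The cross-covariance of $e_0$ and $e_T$ thus tends to zero. Hence $r_M$ converges and $r_{M+1}-r_M\to0$, which proves (15).

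## Appendix F. Regularity of the flocking model

Consider a periodic box and a smooth force satisfying

$$|\partial^\alpha b|\le C_\alpha(1+|v|)\ \text{ for every }\alpha,\qquad v\cdot b\le C-c|v|^2.$$

We show that a stationary law exists and that every stationary law satisfies (R).

For small $a>0$, the generator applied to $e^{a|v|^2}$ is at most $C'-e^{a|v|^2}$. This gives existence, and it gives $\langle e^{a|v|^2}\rangle<\infty$. Hörmander's theorem provides a smooth density.

**Lower bound.** Write the time-one transition density from $z'$ to $z$ as the free density times the bridge average of $\exp(\int b\cdot dv-\frac12\int|b|^2dt)$. Keep only the nearest periodic image, and restrict $z'$ to a compact set of positive stationary mass.

The free density is at least $e^{-C(1+|v|^2)}$. Under the free bridge, the velocity has $L^2$ norm at most $C(1+|v|)$, and its drift has $L^2$ norm at most $C(1+|v|)(1-t)^{-1/2}$. The mean of the exponent is therefore at least $-C(1+|v|^2)$. Jensen's inequality and stationarity give

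$$\log\rho(z)\ge-C(1+|v|^2). \tag{F1}$$

**Derivatives.** We use a shift argument of the kind developed in [16]. Given a phase-space direction $y$, choose a cubic $\phi$ such that $\Phi_t=(\phi,\dot\phi)$ runs from $0$ to $y$ on $[0,1]$. Applying Girsanov's theorem to $z_t-s\Phi_t$ gives, for any test function $f$,

$$\int f(z)\rho(z+sy)\,dz=\langle f(z_1)R_s\rangle,\qquad R_s=\exp\Big(\int_0^1\beta_s\cdot dW-\tfrac12\int_0^1|\beta_s|^2dt\Big),$$

where $\beta_s=b(z_t+s\Phi_t)-b(z_t)-s\ddot\phi$.

We have $|\beta_s|\le C|s|(1+|v_t|)$. The Gaussian moment of $v$ and Jensen's inequality in time therefore bound $\langle R_s^4\rangle$ for small $s$. This justifies repeated differentiation at $s=0$.

Each derivative of $R_s$ at zero is a polynomial in stochastic and time integrals of polynomially bounded functions of $z_t$. By BDG, its $L^p$ norm is at most $p^C$ for $p\ge2$. Conditioning on $z_1$ and polarizing in $y$ gives a bound of the same form for $\partial^\alpha\rho/\rho$ in $L^p(\rho)$. Hölder's inequality extends it to $\partial^\alpha\log\rho$ for $|\alpha|\ge1$.

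Consequently, $\rho^{1/p}$ and $\rho^{1/p}\partial^\alpha\log\rho$ have $W^{1,p}(dz)$ norms at most $p^{C_\alpha}$. Morrey's inequality on unit cubes has a constant that is uniform for $p\ge4n$. It shows that $\rho$ is bounded and that

$$|\partial^\alpha\log\rho(z)|\le C\,p^{C_\alpha}\rho(z)^{-1/p}.$$

Choose $p=4n+|v|^2$. By (F1), the last factor is bounded, so every derivative of $\log\rho$ grows at most polynomially. This proves (R).
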